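\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[unicode=true,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cgB}{\mathcal{B}}
\newcommand{\cgS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pchr}{\operatorname{path-\chi}}
\newcommand{\tchr}{\operatorname{tree-\chi}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}\quad}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[A TIGHT SEPARATION OF TREE-$\chi$ FROM PATH-$\chi$]%
{A Tight Separation of Tree-chromatic Number from Path-chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Tree-decomposition, path-decomposition, chromatic number, girth}

\begin{abstract}
We show that for all $k\ge2$ and $n\ge2k$, the largest path-chromatic
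number of an $n$-vertex graph with tree-chromatic number at most $k$ is
$k\log_2\log_2(n/k)+O(k)$. For fixed $k$, the same asymptotics hold among
graphs of girth larger than any given constant. This gives the optimal
quantitative form of a theorem of Barrera-Cruz et al., and it answers a
question of Huynh, Reed, Wood and Yepremyan.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. A \emph{tree-decomposition} $(T,\cgB)$ of
$G$ consists of a tree $T$ and a family $\cgB=(B_t\mid t\in V(T))$ of subsets
of $V(G)$, called \emph{bags}, such that:
\begin{enumerate}[noitemsep,topsep=2pt]
\item[(T1)] the two ends of each edge of $G$ lie in a common bag;
\item[(T2)] for each $v\in V(G)$, the nodes $t$ with $v\in B_t$ form a
non-empty subtree of $T$.
\end{enumerate}
If $T$ is a path, we speak of a \emph{path-decomposition}. Following
Seymour~\cite{Seym}, the \emph{tree-chromatic number} $\tchr(G)$ is the least
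$k$ for which $G$ has a tree-decomposition in which every bag induces a
$k$-colorable graph. Allowing only path-decompositions gives the
\emph{path-chromatic number} $\pchr(G)$. Thus
\[
\tchr(G)\le\pchr(G)\le\chi(G).
\]
Throughout the paper, $\lg$ is the logarithm to base~$2$.

The second inequality can be far from tight. The vertices of the \emph{shift
graph} $S_w$ are the pairs $(x,y)$ with $1\le x<y\le w$, and $(x,y)$ is
adjacent to each $(y,z)$. Its chromatic number is
$\lceil\lg w\rceil$~\cite{ErdHaj}, and yet, as Seymour~\cite{Seym} observed,
it has a path-decomposition with $w$ bags, all of them bipartite.

The first inequality took longer to understand. Huynh and Kim~\cite{HuyKim}
found graphs for which it is strict. Barrera-Cruz, Felsner, M\'esz\'aros,
Micek, Smith, Taylor and Trotter~\cite{BFM} then settled a problem of Seymour
by constructing graphs with tree-chromatic number~$2$ and arbitrarily large
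path-chromatic number. Their proof applies Milliken's Ramsey theorem for
trees~\cite{Mill} repeatedly, and it states no rate of growth. Later work
includes the survey of Huynh, Reed, Wood and Yepremyan~\cite{HRWY}, and the
papers of Koutsoutis, Krause, Liu, Redzic and Ueckerdt~\cite{KKLRU} and of
Lin~\cite{Lin}, which relate tree-chromatic number to tree-width and
tree-independence number. We know of no earlier estimate for the size of the
largest possible gap between $\tchr$ and $\pchr$.

Accordingly, let $f(n,k)$ be the maximum of $\pchr(G)$ over all $n$-vertex
graphs $G$ with $\tchr(G)\le k$. Trivially $f(n,1)=1$. We will show that for
all $k\ge2$ and $n\ge2k$,
\[
k\Bigl(\lg\lg\frac nk-18\Bigr)\le f(n,k)\le k\Bigl(\lg\lg\frac nk+3\Bigr).
\]
In particular, $f(n,2)=2\lg\lg n+O(1)$. Equivalently, a smallest graph with
tree-chromatic number~$2$ and path-chromatic number at least $r$ has
$2^{\Theta(2^{r/2})}$ vertices. We have not tried to optimize the constants
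$18$ and~$3$.

Each of the two logarithms has its own source. A tree-decomposition can be
turned into a path-decomposition by merging about $w=\lg(n/k)$ bags at a
time, and a union of $w$ bags can be colored with about $k\lg w$ colors. The
main work is to show that neither step can be improved. For $k=2$, shift
graphs force only half of the required number of colors, so in
Section~\ref{sec:intervals} we replace them by graphs of labelled intervals.
In Section~\ref{sec:main}, we force such a graph into a single bag. As
in~\cite{BFM}, our vertices are branching subtrees of a rooted tree, but no
Ramsey theory is needed.

Finally, Huynh, Reed, Wood and Yepremyan~\cite[Section~2]{HRWY} asked whether
the chromatic number of a $K_{s,s}$-free graph is bounded by a function of
$s$ and its tree-chromatic number. In Section~\ref{sec:girth}, we show that
forbidding all cycles up to a fixed length does not change the leading term of
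$f(n,k)$. So the answer is negative, even with $\pchr$ in place of~$\chi$.

\section{Coloring Labelled Intervals}\label{sec:intervals}

Fix $k\ge2$ and let $T$ be a rooted tree. A \emph{labelled subtree} of $T$ is
a pair $(S,c)$, where $S$ is a non-empty subtree and $c:V(S)\to\ZZ_k$
satisfies $c(z')-c(z)\in\{0,1\}$ whenever $z,z'\in V(S)$ and $z'$ is a child
of $z$. Two labelled subtrees are \emph{adjacent} when they have at least one
node in common and their labels differ at every common node.

Any set of labelled subtrees now induces a graph, and this graph has
tree-chromatic number at most $k$. Indeed, let $B_z$ consist of the pairs
$(S,c)$ with $z\in V(S)$. These bags form a tree-decomposition, and
$(S,c)\mapsto c(z)$ is a proper $k$-coloring of $B_z$.

Let $U_w$ be the graph of all labelled subtrees of the path $1,2,\dots,w$,
rooted at~$1$. We write its subpaths as $(x,y]=\{x+1,\dots,y\}$, where
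$0\le x<y\le w$.

\begin{theorem}\label{thm:U}
For all $k\ge2$ and $w\ge1$, we have $\chi(U_w)\ge k(\lg w-13)$.
\end{theorem}

The idea is to look at $k$ parallel copies of the family of all intervals,
which we call tracks. Different tracks cannot use the same color at the same
place. If a single track behaved like a shift graph, the lemma of
Hansel~\cite{Hans} and Katona and Szemer\'edi~\cite{KatSze} on covering a
complete graph by bipartite graphs would show that it uses about $\lg w$
colors at an average place. However, the intervals $(x,y]$ and $(y,z]$ are not
adjacent in $U_w$ and may receive the same color. By choosing the tracks at
random, we will show that this rarely matters.

\begin{proof}
Fix a proper coloring of $U_w$ with $m$ colors. For
$d=(d_1,\dots,d_{w-1})\in\{0,1\}^{w-1}$ and $i\in\ZZ_k$, define a labelling
of the whole path by
\[
c_{d,i}(p)=i+d_1+\dots+d_{p-1}\pmod k.
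\]
Let $\Phi_{d,i}(x,y)$ be the color of the interval $(x,y]$ labelled by the
restriction of $c_{d,i}$. For $i\ne i'$, the labellings $c_{d,i}$ and
$c_{d,i'}$ differ everywhere. Hence
\begin{equation}\label{eq:track}
\text{if $(x,y]\cap(x',y']\ne\emptyset$ and
$\Phi_{d,i}(x,y)=\Phi_{d,i'}(x',y')$, then $i=i'$.}
\end{equation}

Given $d$ and a color $\alpha$, form the intersection graph of the intervals
$(x,y]$ such that $\Phi_{d,i}(x,y)=\alpha$ for some $i$. The union of the
intervals in a component is again an interval, which we call a \emph{segment
of color $\alpha$}. By~\eqref{eq:track}, all intervals in the component have
the same value of $i$, and we call this value the \emph{track} of the
segment. Let $\cgS_d$ be the set of all segments, where segments of different
colors are regarded as different. Distinct segments of one color are
disjoint, so
\begin{equation}\label{eq:budget}
\sum_{\sigma\in\cgS_d}|\sigma|\le mw.
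\end{equation}

For integers $s\ge0$ and $0\le x\le w$, we record the colors of the long
intervals that start or end at $x$:
\begin{align*}
L^s_{d,i}(x)&=\{\Phi_{d,i}(x,y): x+2^s\le y\le w\},\\
R^s_{d,i}(x)&=\{\Phi_{d,i}(y,x): 0\le y\le x-2^s\}.
\end{align*}
Fix an integer $j\ge0$, to be chosen later. Let $s_{d,i}(x)$ be the least
$s\ge j$ for which these two sets are disjoint. It exists because both sets
are empty when $s$ is large. For this value of $s$, put
$h_{d,i}(x)=|L^s_{d,i}(x)|+|R^s_{d,i}(x)|$. Also, let $\cgS_d^j$ be the set
of segments $\sigma\in\cgS_d$ with $|\sigma|\ge2^j$.

Our first claim adapts the standard probabilistic proof of Hansel's lemma.

\claim{1} For all $d$ and $i$,
\[
\sum_{x=0}^w\bigl(h_{d,i}(x)+2s_{d,i}(x)\bigr)\ge(w+1)\bigl(\lg(w+1)-1\bigr).
\]

\begin{proof}
We omit the subscripts $d,i$. Choose a subset $A$ of the colors uniformly at
random, and \emph{select} $x$ if $L^{s(x)}(x)\subseteq A$ and
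$R^{s(x)}(x)\cap A=\emptyset$. Since these two sets are disjoint, $x$ is
selected with probability $2^{-h(x)}$.

Suppose that $x<y$ are both selected and $s(x)=s(y)=s$. Then $y-x<2^s$, for
otherwise the color $\Phi(x,y)$ would belong to $L^s(x)\cap R^s(y)$, and so
would lie both inside and outside $A$. Thus at most $2^s$ integers $x$ with
$s(x)=s$ are selected. Taking expectations, multiplying by $2^{-2s}$ and
summing over $s$, we obtain
\[
\sum_{x=0}^w2^{-h(x)-2s(x)}\le\sum_{s\ge0}2^{-s}=2.
\]
The claim follows from the convexity of $u\mapsto2^{-u}$.
\end{proof}

\claim{2} For all $d$,
\[
\sum_{i\in\ZZ_k}\sum_{x=0}^wh_{d,i}(x)\le\sum_{\sigma\in\cgS_d^j}(|\sigma|+1).
\]

\begin{proof}
The left side counts the triples $(i,x,\alpha)$ with
$\alpha\in L^s_{d,i}(x)\cup R^s_{d,i}(x)$, where $s=s_{d,i}(x)\ge j$. For each
triple, choose an interval witnessing this membership. It lies in a segment
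$\sigma=(y,y']\in\cgS_d^j$ of color $\alpha$ and track $i$, and
$y\le x\le y'$. The pair $(\sigma,x)$ determines the triple, and for each
$\sigma$ there are at most $|\sigma|+1$ possibilities for $x$.
\end{proof}

From now on, $d$ is uniformly distributed in $\{0,1\}^{w-1}$. The next claim
is the only place where we need $k\ge2$.

\claim{3} We have
\[
\EE\sum_{i\in\ZZ_k}\sum_{x=0}^w\bigl(s_{d,i}(x)-j\bigr)
\le\EE\sum_{\sigma\in\cgS_d^j}(\lg|\sigma|+1).
\]

\begin{proof}
For each $s$ with $j\le s<s_{d,i}(x)$, the sets $L^s_{d,i}(x)$ and
$R^s_{d,i}(x)$ intersect. So $2^{w-1}$ times the left side is at most the
number of tuples $(d,i,x,s,\alpha)$ with $s\ge j$ and
$\alpha\in L^s_{d,i}(x)\cap R^s_{d,i}(x)$.

Consider such a tuple, and note that $1\le x\le w-1$. Let $d'$ be obtained
from $d$ by changing the bit $d_x$, and let $i'=i+d_x-d'_x$. Then
$i'=i\pm1\ne i$ in $\ZZ_k$. The labelling $c_{d,i}$ agrees with $c_{d',i}$ on
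$(0,x]$ and with $c_{d',i'}$ on $(x,w]$. Consequently,
\[
\alpha\in R^s_{d',i}(x)\cap L^s_{d',i'}(x).
\]
Thus the node $x$ lies in a segment $\sigma\in\cgS_{d'}$ of color $\alpha$
and track $i$ with $|\sigma|\ge2^s$, while the node $x+1$ lies in a segment
of $\cgS_{d'}$ of color $\alpha$ and track $i'$. These two segments are
distinct and hence disjoint, so $x$ is the last node of $\sigma$.

It follows that $(d',\sigma,s)$ determines the tuple: we read $x$, $i$ and
$\alpha$ from $\sigma$, and then recover $d$ from $d'$ and $x$. Moreover,
$\sigma\in\cgS_{d'}^j$, and for given $d'$ and $\sigma$ there are at most
$\lg|\sigma|+1$ possibilities for $s$. Summing over $d'$ and $\sigma$ proves
the claim.
\end{proof}

Summing Claim~1 over $i$ and applying Claims~2 and~3, we find that for every
$j\ge0$,
\begin{equation}\label{eq:scale}
\EE\sum_{\sigma\in\cgS_d^j}\bigl(|\sigma|+2\lg|\sigma|+3\bigr)
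\ge k(w+1)\bigl(\lg(w+1)-1-2j\bigr).
\end{equation}

It remains to absorb the term $2\lg|\sigma|+3$, which we do by averaging over
$j$. The numbers $p_s=\min\{1,(2s+3)2^{-s}\}$, for $s\ge0$, are
non-increasing and tend to~$0$. Choose the integer $j$ at random,
independently of $d$, so that $\Pr(j>s)=p_s$ for all $s\ge0$. Then
\[
\EE j=\sum_{s\ge0}p_s=4+\sum_{s\ge4}(2s+3)2^{-s}=\frac{45}8<6.
\]
For every integer $\ell\ge1$, we have
\begin{equation}\label{eq:absorb}
\Pr(2^j\le\ell)\cdot(\ell+2\lg\ell+3)\le\ell.
\end{equation}
To see this, let $s=\lfloor\lg\ell\rfloor$, so that the probability is
$1-p_s$. We may assume that $p_s<1$. The function $(2\lg u+3)/u$ is
decreasing for $u\ge1$, so $2\lg\ell+3\le p_s\ell$. The left side
of~\eqref{eq:absorb} is therefore at most $(1-p_s)(1+p_s)\ell\le\ell$.

Now average~\eqref{eq:scale} over $j$. By~\eqref{eq:budget}
and~\eqref{eq:absorb},
\[
mw\ge\EE\sum_{\sigma\in\cgS_d}|\sigma|\ge k(w+1)\bigl(\lg(w+1)-13\bigr),
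\]
and the theorem follows.
\end{proof}

\section{The Gap Between Tree-chromatic Number and Path-chromatic Number}
\label{sec:main}

This section contains the two halves of the estimate for $f(n,k)$.

\begin{theorem}\label{thm:upper}
Let $k\ge2$ and $n\ge2k$. Every $n$-vertex graph $G$ with $\tchr(G)\le k$
satisfies $\pchr(G)\le k(\lg\lg(n/k)+3)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $n\ge2k$. There is an $n$-vertex graph $G$ with
$\tchr(G)\le k$ and $\pchr(G)\ge k(\lg\lg(n/k)-18)$.
\end{theorem}

We start with Theorem~\ref{thm:lower}. Let $w\ge4$, and let $T$ be the rooted
tree with levels $1,2,\dots,2w$ in which the root is on level~$1$, each node
on levels $1,\dots,w$ has five children, and each node on levels
$w+1,\dots,2w-1$ has one child. The last $w$ levels induce $5^w$ disjoint
paths with $w$ nodes each, which we call \emph{tails}. The \emph{top} of a
subtree is its node nearest the root, and a tail is \emph{below} a node $z$
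when its top is $z$ or a descendant of $z$.

Let $G_w$ be the graph of those labelled subtrees $(S,c)$ of $T$ for which
$S$ is the union of three descending paths starting at a common node. These
paths may overlap, and they may consist of a single node. As explained in
Section~\ref{sec:intervals}, $\tchr(G_w)\le k$.

A subtree $S$ of this kind can be specified by three leaves of $T$, the level
of its top, and the levels at which the three paths end. It has fewer than
$6w$ edges, and hence at most $k2^{6w}$ labellings. Since $5^3<2^7$ and
$(2w)^4\le2^{3w}$ for $w\ge4$, we get
\begin{equation}\label{eq:size}
|V(G_w)|\le5^{3w}(2w)^4\cdot k2^{6w}\le k2^{16w}.
\end{equation}

\begin{lemma}\label{lem:force}
In every path-decomposition of $G_w$, some bag contains a subgraph isomorphic
to $U_w$.
\end{lemma}

\begin{proof}
Number the bags $B_1,B_2,\dots$ along the path. For a vertex $v$ of $G_w$,
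let $[a_v,b_v]$ be the interval of integers $t$ with $v\in B_t$. Adjacent
vertices have intersecting intervals.

For each tail $P$, the labelled subtrees contained in $P$ induce a copy of
$U_w$. If their intervals pairwise intersect, then they have a common point,
and we are done. So we may assume that for each tail $P$ there are labelled
subtrees $u_P$ and $v_P$ contained in $P$, and an integer $t_P$, such that
\[
b_{u_P}\le t_P\le a_{v_P}.
\]
Fix a linear order on the tails along which $t_P$ is non-decreasing.

We now choose a descending path $z_1,\dots,z_{w+1}$, in the manner of the
classical argument that complete ternary trees have large path-width
(see~\cite{EST}). Let $z_1$ be the root. Given $z_p$ with $p\le w$, consider
the tails below $z_p$, of which there are at least five. Let $P_p^1,P_p^2$ be
the first two and let $Q_p^1,Q_p^2$ be the last two. Choose for $z_{p+1}$ a
child of $z_p$ which has none of these four tails below it. In the end,
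$z_{w+1}$ is the top of a tail $P^*$, and we set $t=t_{P^*}$. Since $P^*$ is
below every $z_{p+1}$, we have
\begin{equation}\label{eq:sides}
b_{u_P}\le t\quad\text{for $P\in\{P_p^1,P_p^2\}$},\qquad
a_{v_Q}\ge t\quad\text{for $Q\in\{Q_p^1,Q_p^2\}$}.
\end{equation}

For each $p\le w$ and $i\in\ZZ_k$, we define a labelled descending path from
$z_p$, called the \emph{left leg} of $(p,i)$. For $e=1,2$, let $r_e$ be the
top of $u_{P_p^e}$ and let $\lambda_e$ be the label of $u_{P_p^e}$ at $r_e$.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep,topsep=2pt]
\item If $i\ne\lambda_1$, the leg runs from $z_p$ to $r_1$, and all of its
nodes have label $i$.
\item If $i=\lambda_1$, the leg runs from $z_p$ to $r_2$. All of its nodes
have label $i$, except that $r_2$ receives a label from
$\{i,i+1\}\setminus\{\lambda_2\}$.
\end{enumerate}
The \emph{right leg} of $(p,i)$ is defined in the same way, using
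$v_{Q_p^1}$ and $v_{Q_p^2}$. The two legs end in different tails, so both
give the label $i$ to any node they share.

Let $X$ be a vertex of $U_w$, with interval $(x,y]$ and labelling $c$, and put
$p=x+1$. Let $F(X)$ consist of the path $z_p,\dots,z_y$, with the label $c(q)$
on each $z_q$, together with the two legs of $(p,c(p))$. Then $F(X)$ is a
vertex of $G_w$. The legs meet the path $z_1,\dots,z_{w+1}$ only in $z_p$, so
the map $F$ is injective.

\claim{4} Every $F(X)$ belongs to $B_t$.

\begin{proof}
Suppose that the left leg ends at $r_e$, and let $u=u_{P_p^e}$. The only node
shared by $F(X)$ and $u$ is $r_e$, and their labels there are different. So
$F(X)$ is adjacent to $u$, and~\eqref{eq:sides} gives $a_{F(X)}\le b_u\le t$.
In the same way, the right leg shows that $b_{F(X)}\ge t$.
\end{proof}

\claim{5} If $X$ and $X'$ are adjacent in $U_w$, then $F(X)$ and $F(X')$ are
adjacent in $G_w$.

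\begin{proof}
The two images intersect on the path $z_1,\dots,z_{w+1}$, and their labels
differ at each common node of this path. Suppose that they also share a node
$z$ off the path. Legs starting at different nodes $z_p$ are disjoint, so the
intervals of $X$ and $X'$ have the same first node $p$. Their labels $i$ and
$i'$ at $p$ are different. Each of the tails $P_p^2$ and $Q_p^2$ is entered
by a leg for just one value of the label, so $z$ lies in neither of them.
Hence $z$ has label $i$ in $F(X)$ and label $i'$ in $F(X')$.
\end{proof}

By Claims~4 and~5, $F$ embeds $U_w$ in the graph induced by $B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\lg\lg(n/k)>18$, as otherwise an edgeless graph will do.
Let $w=\lfloor\frac1{16}\lg(n/k)\rfloor$. Then $w\ge4$ and
$\lg w\ge\lg\lg(n/k)-5$. By~\eqref{eq:size}, we can add isolated vertices to
$G_w$ to obtain a graph $G$ with exactly $n$ vertices. We have
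$\tchr(G)\le k$, while Lemma~\ref{lem:force} and Theorem~\ref{thm:U} give
\[
\pchr(G)\ge\chi(U_w)\ge k(\lg w-13)\ge k\bigl(\lg\lg(n/k)-18\bigr).\qedhere
\]
\end{proof}

We turn to Theorem~\ref{thm:upper}, which comes from combining two familiar
halving arguments. The first is the usual way to compare path-width with
tree-width (see~\cite{KorSol}). The second is close to Seymour's separation
lemma~\cite{Seym} and to the way Lin~\cite{Lin} uses that lemma to prove
$\chi(G)\le\tchr(G)(1+\lfloor\lg\alpha(G)\rfloor)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(T,\cgB)$ be a tree-decomposition of $G$ with $k$-colorable bags. For any
non-negative weights on the nodes of $T$, there is a \emph{central} node $t$,
one for which each component of $T-t$ has at most half of the total weight.
Each vertex outside $B_t$ occurs in the bags of exactly one component of
$T-t$. This divides $V(G)\setminus B_t$ into \emph{parts}, and no edge joins
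different parts.

\claim{6} Let $s\ge0$ be an integer and let $W\subseteq V(G)$ satisfy
$|W|\le2^sk$. Then $G[W]$ has a path-decomposition in which each bag can be
covered by at most $s$ bags of $\cgB$ and at most $k$ further vertices.

\begin{proof}
For $s=0$, use a single bag. For $s\ge1$, let each vertex of $W$ contribute
weight~$1$ to one node whose bag contains it, and let $t$ be central. Each
part contains at most $2^{s-1}k$ vertices of $W$. Apply induction to the
intersection of $W$ with each part, concatenate the resulting
path-decompositions, and add $W\cap B_t$ to every bag. (If $W\subseteq B_t$,
a single bag suffices.)
\end{proof}

\claim{7} For $s\ge1$, a union of at most $s$ bags of $\cgB$ can be properly
colored with $k(\lfloor\lg s\rfloor+1)$ colors.

\begin{proof}
This is clear for $s=1$. For $s\ge2$, give weight~$1$ to the nodes of the
chosen bags, and let $t$ be central. Use $k$ colors on $B_t$. The vertices of
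the union that lie in any one part are covered by at most $\lfloor s/2\rfloor$
bags. By induction, they can be colored with
$k(\lfloor\lg\lfloor s/2\rfloor\rfloor+1)=k\lfloor\lg s\rfloor$ further
colors, and the same colors serve for all parts.
\end{proof}

Apply both claims with $W=V(G)$ and $s=\lceil\lg(n/k)\rceil$. Since $n\ge2k$,
we have $1\le s\le2\lg(n/k)$, and therefore
\[
\pchr(G)\le k(\lfloor\lg s\rfloor+1)+k\le k\bigl(\lg\lg(n/k)+3\bigr).\qedhere
\]
\end{proof}

\section{Graphs of Large Girth}\label{sec:girth}

The graphs $G_w$ contain large complete bipartite subgraphs. We now show that
these, and indeed all short cycles, can be avoided.

\begin{theorem}\label{thm:girth}
Let $k\ge2$, $g\ge3$ and $n\ge k^{24g}$. There is a graph $H$ with at most $n$
vertices and no cycle of length at most $g$ such that $\tchr(H)\le k$ and
\[
\pchr(H)\ge k(\lg\lg n-\lg g-25).
\]
\end{theorem}

For fixed $g$, this matches Theorem~\ref{thm:upper} up to $O(k)$. We do not
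know the correct dependence on $g$. Taking $k=2$ and $g=4$, we obtain
$K_{2,2}$-free graphs with tree-chromatic number~$2$ and unbounded
path-chromatic number, which answers the question from~\cite{HRWY}.

The construction is the random sparsification of Erd\H{o}s~\cite{Erdo}, in the
form used by Ne\v{s}et\v{r}il and R\"odl~\cite{NesRod}. What needs to be
checked is that it nearly preserves path-chromatic number.

\begin{lemma}\label{lem:sparse}
Let $G$ be a graph with $N\ge2$ vertices, and let $g\ge3$. There is a graph
$H$ with at most $N^{12g}$ vertices and no cycle of length at most $g$ such
that $\tchr(H)\le\tchr(G)$ and $\pchr(H)\ge\pchr(G)-1$.
\end{lemma}

\begin{proof}
Let $D=200N^2$ and $q=(ND)^g$. Replace each vertex $v$ of $G$ by a set $V_v$
of $q$ vertices. This gives $Nq\le N^{12g}$ vertices in all. For each edge
$uv$ of $G$, join each pair in $V_u\times V_v$ independently with probability
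$D/q$.

The expected number of cycles of length at most $g$ is at most
$\sum_{\ell=3}^g(ND)^\ell/(2\ell)\le q/3$, so with probability at least $2/3$
there are at most $q$ of them. Call $(A,A')$ a \emph{large pair} if
$A\subseteq V_u$ and $A'\subseteq V_v$ for some edge $uv$ of $G$, and
$|A|,|A'|\ge q/(3N)$. The expected number of edges between $A$ and $A'$ is
then more than $22q$. By Chernoff's bound, the probability that there are at
most $11q$ such edges is at most $e^{-2q}$. There are at most $N^24^q$ large
pairs, and $N^24^qe^{-2q}<1/3$. So in some outcome there are at most $q$ short
cycles and every large pair spans more than $11q$ edges. Delete one edge from
each short cycle, and call the resulting graph $H$. Every large pair still
spans an edge of $H$.

Replacing each $v$ by $V_v$ in the bags of a tree-decomposition of $G$ shows
that $\tchr(H)\le\tchr(G)$; this monotonicity under homomorphisms also appears
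in~\cite{KKLRU}.

Now let $r=\pchr(H)$, so that $r\le\chi(H)\le N$. Take a path-decomposition of
$H$ with $r$-colorable bags $B_t$, and let $[a_x,b_x]$ be the interval of
$x\in V(H)$. For $v\in V(G)$, define
\begin{align*}
a_v&=\min\bigl\{t:a_x\le t\text{ for at least $2q/3$ vertices }x\in V_v\bigr\},\\
b_v&=\max\bigl\{t:b_x\ge t\text{ for at least $2q/3$ vertices }x\in V_v\bigr\}.
\end{align*}
Let $uv$ be an edge of $G$. More than $q/3$ vertices $x\in V_u$ have
$a_x\ge a_u$, and more than $q/3$ vertices $y\in V_v$ have $b_y\le b_v$. These
two sets form a large pair, so some such $x$ and $y$ are adjacent. Thus
$a_u\le a_x\le b_y\le b_v$, and by symmetry $a_v\le b_u$.

Call $v$ \emph{thin} if $a_v>b_v$. If $v$ is thin and $u$ is a neighbor of
$v$, then $a_u\le b_v<a_v\le b_u$. So $u$ is not thin and $b_v\in[a_u,b_u]$.
Hence the thin vertices form an independent set, and we obtain a
path-decomposition of $G$ by assigning the interval $\{b_v\}$ to each thin
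vertex $v$ and the interval $[a_v,b_v]$ to every other vertex $v$.

Fix $t$ and a proper $r$-coloring of $B_t$. If $v$ is not thin and
$t\in[a_v,b_v]$, then at least $q/3$ vertices of $V_v$ lie in $B_t$, and at
least $q/(3N)$ of them have the same color. Give this color to $v$. Adjacent
vertices of $G$ receive different colors, because every large pair spans an
edge. One more color takes care of the thin vertices, so $\pchr(G)\le r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $N=\lfloor n^{1/(12g)}\rfloor$. Then $N\ge k^2\ge2k$ and
$N\ge n^{1/(24g)}$, so
\[
\lg(N/k)\ge\tfrac12\lg N\ge\frac{\lg n}{48g}.
\]
Apply Lemma~\ref{lem:sparse} to the $N$-vertex graph given by
Theorem~\ref{thm:lower}. The resulting graph $H$ has at most $n$ vertices and
no cycle of length at most $g$. It satisfies $\tchr(H)\le k$ and
\[
\pchr(H)\ge k(\lg\lg n-\lg g-\lg48-18)-1\ge k(\lg\lg n-\lg g-25).\qedhere
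\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM}
F.~Barrera-Cruz, S.~Felsner, T.~M\'esz\'aros, P.~Micek, H.~Smith, L.~Taylor
and W.~T.~Trotter, Separating tree-chromatic number from path-chromatic
number, arXiv:1703.03973.

\bibitem{EST}
J.~A.~Ellis, I.~H.~Sudborough and J.~S.~Turner, The vertex separation and
search number of a graph, \emph{Inform. and Comput.} \textbf{113} (1994),
50--79.

\bibitem{Erdo}
P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.}
\textbf{11} (1959), 34--38.

\bibitem{ErdHaj}
P.~Erd\H{o}s and A.~Hajnal, On chromatic number of infinite graphs, in
\emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{Hans}
G.~Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour
r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables,
\emph{C. R. Acad. Sci. Paris} \textbf{258} (1964), 6037--6040.

\bibitem{HuyKim}
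T.~Huynh and R.~Kim, Tree-chromatic number is not equal to path-chromatic
number, \emph{J. Graph Theory} \textbf{86} (2017), 213--222.

\bibitem{HRWY}
T.~Huynh, B.~Reed, D.~R.~Wood and L.~Yepremyan, Notes on tree- and
path-chromatic number, in \emph{2019--20 MATRIX Annals}, Springer, 2021;
arXiv:2002.05363.

\bibitem{KatSze}
G.~Katona and E.~Szemer\'edi, On a problem of graph theory, \emph{Studia Sci.
Math. Hungar.} \textbf{2} (1967), 23--28.

\bibitem{KorSol}
E.~Korach and N.~Solel, Tree-width, path-width, and cutwidth, \emph{Discrete
Appl. Math.} \textbf{43} (1993), 97--101.

\bibitem{KKLRU}
A.~Koutsoutis, K.~Krause, C.-H.~Liu, M.~Redzic and T.~Ueckerdt, On the
relation between treewidth, tree-independence number, and tree-chromatic
number of graphs, arXiv:2504.19751.

\bibitem{Lin}
X.~Lin, Treewidth and the product of tree-independence and tree-chromatic
numbers, arXiv:2610.20407.

\bibitem{Mill}
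K.~R.~Milliken, A Ramsey theorem for trees, \emph{J. Combin. Theory Ser. A}
\textbf{26} (1979), 215--237.

\bibitem{NesRod}
J.~Ne\v{s}et\v{r}il and V.~R\"odl, Chromatically optimal rigid graphs,
\emph{J. Combin. Theory Ser. B} \textbf{46} (1989), 133--141.

\bibitem{Seym}
P.~Seymour, Tree-chromatic number, \emph{J. Combin. Theory Ser. B}
\textbf{116} (2016), 229--237.

\end{thebibliography}

\end{document}
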